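\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Polynomial congruences without generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattarei and Tauraso evaluated several sums
$\sum_{k=1}^{p-1}\binom{2k}{k}a_kx^k$ modulo a prime $p$ in terms of the
finite polylogarithms $\pounds_1$, $\pounds_2$ and $\pounds_3$.
Their proof finds closed forms for the corresponding infinite series,
truncates them, and then applies a congruence of Mirimanoff.

We give a short and self-contained proof which needs none of those steps.
It rests on one telescoping identity, and on the fact that a polynomial over
$\F_p$ of degree at most $p$ which vanishes at $0$ and $1$ is determined by
its derivative. The same argument yields the companion congruences with
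harmonic numbers and Catalan numbers.
\end{abstract}

\maketitle

\section{Introduction}

Many congruences for sums of central binomial coefficients are obtained by
giving a value to the indeterminate in a congruence between polynomials.
Those polynomials can often be described through the
\emph{finite polylogarithms} $\pounds_d(z)=\sum_{k=1}^{p-1}z^k/k^d$,
where $p$ is an odd prime. With $\alpha=1-\beta$ and $x=\alpha\beta$,
the first example is
\[
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k}\equiv
\pounds_1(\alpha)+\pounds_1(\beta)\pmod{p}.
\]
The main theorem of Mattarei and Tauraso~\cite[Theorem~9]{MT}, which is
Theorem~\ref{thm:main} below, consists of this congruence and two analogues,
involving $\pounds_2$ and $\pounds_3$. In their terminology the three
congruences have \emph{level} one, two and three. The last of them states that
\[
\sum_{k=1}^{p-1}\binom{2k}{k}
\left(\frac{H_k^{(2)}}{k}+\frac{1}{k^3}\right)x^k\equiv
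4\pounds_3(\alpha)+4\pounds_3(\beta)\pmod{p}
\]
for $p>3$, where $H_k^{(d)}=\sum_{j=1}^k1/j^d$.
The sums of lower level had been evaluated earlier by other
methods~\cite[Theorem~7.1]{MT13}, but for the congruence of level three
we know of no proof besides the one in~\cite{MT}.

That proof passes through closed forms for six infinite series.
It starts from a series found in Lehmer~\cite{Leh} and three due to
Boyadzhiev~\cite{Boy}, and adds two more. These are linked by integrations and by
two applications of a transform of Euler.
Truncating the last series leaves a power of $\pounds_1$ in the result,
and this is removed by Mirimanoff's congruence
\begin{equation}\label{eq:Mir}
\pounds_1(z)^d\equiv(-1)^{d-1}d!\,\pounds_d(1-z)\pmod{(z^p,p)},
\qquad 0<d<p-1,
\end{equation}
which requires a proof of its own, see~\cite[Lemma~3.2]{MT13}.

We show that the series, the transform and Equation~\eqref{eq:Mir} can all be
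dispensed with. The operator $x\,\mathrm{d}/\mathrm{d}\beta$ lowers the level
of both sides of each congruence, and it is injective on a space of polynomials
over $\F_p$ which contains them. Hence each level follows from the
previous one.

Differentiating both sides is an established way of proving congruences for
finite polylogarithms, used by Granville~\cite{Gra} and by Dilcher and
Skula~\cite{DS}. From~\cite{MT} we take the choice of $\beta$ as the
indeterminate, and the argument of Lemma~\ref{lem:unique}, which is used there
for one congruence with Catalan numbers~\cite[proof of Theorem~10]{MT}.
Also, our step from level two to level three parallels the integration
in~\cite[Theorem~8]{MT}.
What allows the whole proof to be carried out in this way is the telescoping rule
in Equation~\eqref{eq:DdS}, which deals with harmonic numbers directly.

Section~\ref{sec:tool} contains the differentiation rules, and
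Section~\ref{sec:main} the proof of the main theorem. The rest of the paper is not
needed for that proof. In Section~\ref{sec:variation} we obtain the remaining
congruences of~\cite[Section~7]{MT}, and in Section~\ref{sec:application}
we evaluate separately the two sums which make up the congruence of level three.

\section{A basic tool: a derivation modulo $p$}\label{sec:tool}

Let $p$ be an odd prime. A congruence modulo $p$ between polynomials in $\beta$
with $p$-integral coefficients is an equality in $\F_p[\beta]$, and we write it
as such in all proofs. Put
\[
\alpha=1-\beta,\qquad x=\alpha\beta,\qquad \delta=\alpha-\beta,\qquad
D=x\,\frac{\mathrm{d}}{\mathrm{d}\beta},
\]
so that $\delta^2=1-4x$, $Dx=\delta x$ and $D\delta=-2x$.
For a sequence $a_1,\ldots,a_{p-1}$ in $\F_p$ we abbreviate
\[
S(a_k)=\sum_{k=1}^{p-1}a_ku_k,
\qquad\text{where}\quad u_k=\binom{2k}{k}x^k.
\]

Let $V$ be the space of polynomials in $\F_p[\beta]$ of degree at most $p$
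which vanish at $\beta=0$ and at $\beta=1$.

\begin{lemma}\label{lem:unique}
The derivation $D$ is injective on $V$.
The space $V$ contains $S(a_k)$ and $\delta S(a_k)$ for every sequence $(a_k)$,
and it contains $\pounds_d(\alpha)$ and $\pounds_d(\beta)$ for $0<d<p-1$.
\end{lemma}

\begin{proof}
A polynomial of degree at most $p$ with zero derivative has the form
$a+b\beta^p$, and if it vanishes at $0$ and $1$ then $a=b=0$.

The polynomial $S(a_k)$ is a multiple of $x$. Its degree in $\beta$ is at most
$p-1$, because $p$ divides $\binom{2k}{k}$ when $p/2<k<p$.
Hence $S(a_k)$ and $\delta S(a_k)$ lie in $V$.
The last assertion holds because $\pounds_d(0)=0$, and the power sum
$\pounds_d(1)=\sum_{k\in\F_p^*}k^{-d}$ is zero for $0<d<p-1$.
\end{proof}

\begin{lemma}\label{lem:rules}
With the convention $a_0=0$ we have
\begin{gather}
D\pounds_d(\beta)=\alpha\pounds_{d-1}(\beta),\qquad
D\pounds_d(\alpha)=-\beta\pounds_{d-1}(\alpha),\label{eq:DL}\\
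DS(a_k)=\delta S(ka_k),\label{eq:DS}\\
D\bigl(\delta S(a_k)\bigr)=S\bigl(k(a_k-a_{k-1})\bigr).\label{eq:DdS}
\end{gather}
\end{lemma}

\begin{proof}
Equations~\eqref{eq:DL} and~\eqref{eq:DS} follow by differentiating term by term.
Because $(k+1)\binom{2k+2}{k+1}=(4k+2)\binom{2k}{k}$, we have
\[
D(\delta u_k)=\bigl(k(1-4x)-2x\bigr)u_k=ku_k-(k+1)u_{k+1}.
\]
Multiplying by $a_k$ and summing over $0<k<p$ gives Equation~\eqref{eq:DdS},
as the boundary term $pa_{p-1}u_p$ is zero.
\end{proof}

\section{Obtaining the main congruences by differentiation}\label{sec:main}

We can now prove~\cite[Theorem~9]{MT}.

\begin{theorem}[Mattarei and Tauraso]\label{thm:main}
For every prime $p>3$, with $\alpha=1-\beta$ and $x=\alpha\beta$,
in $\Z_p[\beta]$ we have
\begin{align}
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k}
&\equiv\pounds_1(\alpha)+\pounds_1(\beta)\pmod{p},\label{eq:one}\\
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k^2}
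&\equiv2\pounds_2(\alpha)+2\pounds_2(\beta)\pmod{p},\label{eq:two}\\
\sum_{k=1}^{p-1}\binom{2k}{k}
\left(\frac{H_k^{(2)}}{k}+\frac{1}{k^3}\right)x^k
&\equiv4\pounds_3(\alpha)+4\pounds_3(\beta)\pmod{p}.\label{eq:three}
\end{align}
\end{theorem}

\begin{proof}
At each step Lemma~\ref{lem:rules} shows that two polynomials have the same image
under $D$. Since $3<p-1$, Lemma~\ref{lem:unique} shows that they lie in $V$,
and hence that they are equal.

For $a_1=\cdots=a_{p-1}=1$, only the term $k=1$ survives on the right-hand side of
Equation~\eqref{eq:DdS}. Thus $D\bigl(\delta S(1)\bigr)=2x=D(2\beta-2\beta^p)$,
and because $\beta-\beta^p\in V$ we get
\begin{equation}\label{eq:zero}
\delta S(1)=2(\beta-\beta^p)=2\alpha\pounds_0(\beta).
\end{equation}
This says that $DS(1/k)=D\bigl(2\pounds_1(\beta)\bigr)$.
As $S(1/k)$ is symmetric in $\alpha$ and $\beta$, we conclude that
\begin{equation}\label{eq:sym}
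S(1/k)=2\pounds_1(\beta)=2\pounds_1(\alpha),
\end{equation}
which gives Equation~\eqref{eq:one}.

Next, Equations~\eqref{eq:DL} and~\eqref{eq:sym} yield, for either sign,
\[
D\bigl(2\pounds_2(\beta)\pm2\pounds_2(\alpha)\bigr)=(\alpha\mp\beta)\,S(1/k).
\]
With the upper sign the right-hand side is $\delta S(1/k)=DS(1/k^2)$,
which proves Equation~\eqref{eq:two}. With the lower sign it is
$S(1/k)=D\bigl(\delta S(H_k^{(2)})\bigr)$, by Equation~\eqref{eq:DdS},
which proves
\begin{equation}\label{eq:odd}
\delta S(H_k^{(2)})=2\pounds_2(\beta)-2\pounds_2(\alpha).
\end{equation}

Finally, using Equations~\eqref{eq:two} and~\eqref{eq:odd}, together with
$\delta+1=2\alpha$ and $\delta-1=-2\beta$, we find
\begin{align*}
DS\bigl(H_k^{(2)}/k+1/k^3\bigr)
&=\delta S(H_k^{(2)})+\delta S(1/k^2)\\
&=4\alpha\pounds_2(\beta)-4\beta\pounds_2(\alpha)
=D\bigl(4\pounds_3(\beta)+4\pounds_3(\alpha)\bigr),
\end{align*}
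and Equation~\eqref{eq:three} follows.
\end{proof}

No functional equation for the finite polylogarithms was assumed.
The only one which appears, $\pounds_1(\beta)=\pounds_1(1-\beta)$,
is a by-product of Equation~\eqref{eq:sym}.

\section{A variation: harmonic numbers and Catalan numbers}\label{sec:variation}

Write $H_k=H_k^{(1)}$, and let $C_k=\frac{1}{k+1}\binom{2k}{k}$ be the Catalan
numbers. Also put $\alpha^*=\alpha/(\alpha-\beta)$ and
$\beta^*=\beta/(\beta-\alpha)$.
The next result comprises~\cite[Theorems~10 and~11]{MT} and the last congruence
of~\cite[Section~7]{MT}. Equations~\eqref{eq:H} and~\eqref{eq:Hk} were also
obtained by Tauraso~\cite{Tau}, through a modular version of Euler's transform.
All right-hand sides are polynomials in $\beta$ once expanded.

\begin{theorem}\label{thm:companions}
For every odd prime $p$, in $\Z_p[\beta]$ we have
\begin{align}
\sum_{k=1}^{p-1}\binom{2k}{k}H_kx^k
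&\equiv-2(\alpha-\beta)^{p-1}\pounds_1(\beta^*)\pmod{p},\label{eq:H}\\
\sum_{k=1}^{p-1}C_kH_kx^{k+1}
&\equiv\pounds_1(\beta)+(\alpha-\beta)^{p+1}\pounds_1(\beta^*)\pmod{p}.
\label{eq:CH}
\end{align}
For $p>3$ we also have
\begin{align}
\sum_{k=1}^{p-1}\binom{2k}{k}H_k^{(2)}x^k
&\equiv\frac{2\pounds_2(\beta)-2\pounds_2(\alpha)}{\alpha-\beta}\pmod{p},
\label{eq:H2}\\
\sum_{k=1}^{p-1}C_kH_k^{(2)}x^{k+1}
&\equiv2\alpha\pounds_2(\alpha)+2\beta\pounds_2(\beta)\pmod{p},\label{eq:CH2}\\
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{H_k}{k}x^k
&\equiv2(\alpha-\beta)^p\bigl(\pounds_2(\alpha^*)-\pounds_2(\beta^*)\bigr)
\pmod{p}.\label{eq:Hk}
\end{align}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:H2} is Equation~\eqref{eq:odd}.

Extend $D$ to $\F_p(\beta)$. We have $\alpha^*+\beta^*=1$ and
$D\beta^*=-x/\delta^2=\alpha^*\beta^*$, so Equation~\eqref{eq:DL} remains true
with $\alpha^*,\beta^*$ in place of $\alpha,\beta$.
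Because $\beta^*$ takes the values $0,1$ at $\beta=0,1$, the polynomials
$\delta^p\pounds_d(\alpha^*)$ and $\delta^p\pounds_d(\beta^*)$ lie in $V$
for $0<d<p-1$. Now $D\delta^p=0$ and $2\beta^*=1-1/\delta$, while
Equation~\eqref{eq:zero}, whose proof is valid for all odd $p$, can be written as
$S(1)=\delta^{p-1}-1$. Therefore
\[
D\bigl(-2\delta^p\pounds_1(\beta^*)\bigr)
=-2\delta^p\bigl(\beta^*-(\beta^*)^p\bigr)
=\delta^{p-1}-1=D\bigl(\delta S(H_k)\bigr),
\]
and Lemma~\ref{lem:unique} gives Equation~\eqref{eq:H}.
The proof of Equation~\eqref{eq:sym} is also valid for all odd $p$, and
substituting $\beta^*$ for $\beta$ there shows that
$\pounds_1(\alpha^*)=\pounds_1(\beta^*)$. Hence
\[
D\bigl(2\delta^p\pounds_2(\alpha^*)-2\delta^p\pounds_2(\beta^*)\bigr)
=-2\delta^p\pounds_1(\beta^*)=\delta S(H_k)=DS(H_k/k),
\]
which gives Equation~\eqref{eq:Hk} when $p>3$.

The sums with Catalan numbers require no differentiation.
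From $2C_k=4\binom{2k}{k}-\binom{2k+2}{k+1}$ and $4x=1-\delta^2$ we obtain
$2C_kx^{k+1}=u_k-u_{k+1}-\delta^2u_k$. Thus, whenever $a_0=a_{p-1}=0$,
\[
2\sum_{k=1}^{p-1}C_ka_kx^{k+1}=S(a_k-a_{k-1})-\delta^2S(a_k).
\]
This applies to $a_k=H_k^{(d)}$ for $0<d<p-1$, as
$H_{p-1}^{(d)}=\pounds_d(1)=0$.
For $d=1$, Equations~\eqref{eq:sym} and~\eqref{eq:H} turn it into
Equation~\eqref{eq:CH}. For $d=2$, Equations~\eqref{eq:two} and~\eqref{eq:odd}
turn it into Equation~\eqref{eq:CH2}.
\end{proof}

Equation~\eqref{eq:Hk} is stated for $p>2$ in the arXiv version of~\cite{MT},
but $p=3$ has to be excluded. In that case its right-hand side takes the nonzero
value $2\pounds_2(1)$ at $\beta=0$, where the left-hand side vanishes.

\section{An application: separating the sums of level three}
\label{sec:application}

The numerical congruences of~\cite[Section~8]{MT} depend on splitting
Equation~\eqref{eq:three} into two parts, which is done there by quoting an
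evaluation of $S(H_k^{(2)}/k)$ from~\cite{MT13}.
Our two lemmas supply that evaluation as well.

\begin{theorem}\label{thm:split}
For every prime $p>3$, in $\Z_p[\beta]$ we have
\begin{align}
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{H_k^{(2)}}{k}x^k
&\equiv-2\alpha^p\pounds_3(-\beta/\alpha)\pmod{p},\label{eq:split1}\\
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{x^k}{k^3}
&\equiv4\pounds_3(\alpha)+4\pounds_3(\beta)+2\alpha^p\pounds_3(-\beta/\alpha)
\pmod{p}.\label{eq:split2}
\end{align}
\end{theorem}

\begin{proof}
Set $w=-\beta/\alpha$ and
\[
W_d=-2\alpha^p\pounds_d(w)=-2\sum_{k=1}^{p-1}\frac{(-\beta)^k\alpha^{p-k}}{k^d}.
\]
Each $W_d$ lies in $V$, and $DW_d=W_{d-1}$ because $Dw=w$.
Since $1-w=1/\alpha$, we have
$W_0=-2\alpha^{p+1}(w-w^p)=2(\beta-\beta^p)=\delta S(1)$.
By Lemma~\ref{lem:rules}, $D$ maps each of the polynomials
\[
S(H_k^{(2)}/k),\qquad \delta S(H_k^{(2)}),\qquad S(1/k),\qquad \delta S(1),
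\]
except the last, to the next one. Working from right to left,
Lemma~\ref{lem:unique} identifies them with $W_3$, $W_2$, $W_1$, $W_0$,
respectively. This proves Equation~\eqref{eq:split1}, and subtracting it from
Equation~\eqref{eq:three} proves Equation~\eqref{eq:split2}.
\end{proof}

Replacing $k$ with $p-k$ shows that $\pounds_3(1/w)=-w^{-p}\pounds_3(w)$, whence
\[
\alpha^p\pounds_3(-\beta/\alpha)
=x^p\bigl(\pounds_3(1-1/\alpha)+\pounds_3(1-1/\beta)\bigr).
\]
This converts Theorem~\ref{thm:split} into the symmetric form used in~\cite{MT}.

As an example of a specialization, take $\beta=1/2$. The right-hand side of
Equation~\eqref{eq:split2} becomes $8\pounds_3(1/2)+\pounds_3(-1)$.
For $p>3$ the values
\[
\pounds_3(1/2)\equiv\tfrac16q_p(2)^3+\tfrac{7}{48}B_{p-3},\qquad
\pounds_3(-1)\equiv-\tfrac12B_{p-3}\pmod{p}
\]
are recorded in~\cite[Section~4]{MT13}, where $q_p(2)=(2^{p-1}-1)/p$ and
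$B_{p-3}$ is a Bernoulli number. Thus we recover from~\cite[Section~8]{MT}
the congruence
\[
\sum_{k=1}^{p-1}\binom{2k}{k}\frac{1}{4^kk^3}\equiv
\frac{4q_p(2)^3+2B_{p-3}}{3}\pmod{p}.
\]

\end{document}
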